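\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}

\begin{document}

\title{A short proof of the stability theorem for the tumor spheroid model with Gibbs--Thomson relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the free boundary model of a tumor spheroid in which the nutrient obeys a Gibbs--Thomson relation on the boundary. Wu and Zhou proved that it is locally well posed, that the smaller of its two radial stationary solutions is unstable, and that the larger one is asymptotically stable above a threshold of the adhesiveness $\gamma$ and unstable below it. We give a short proof in the same function spaces. Harmonic extension turns the leading part of the linearized problem into a transport equation in the ball, and integration along characteristics gives the optimal H\"older estimate. Existence, stability and instability then follow from the contraction principle. No localization, Fourier multiplier theorem, semigroup theory or principle of linearized stability is used. The proof also shows that the threshold is determined by the spherical harmonics of degree two.
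\end{abstract}

\section{Introduction}

A growing tumor occupies a region that is not known in advance, so its mathematical description is a free boundary problem. To account for the energy that cells spend on adhesion, Byrne and Chaplain \cite{BC} proposed the model
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\Delta\sigma=\sigma,\quad \Delta p=-\mu(\sigma-\tilde\sigma) & \text{in }\Omega(t),\\[1mm]
\sigma=\bar\sigma(1-\gamma\kappa),\quad p=\bar p,\quad V=-\partial_{\mathbf n}p\quad & \text{on }\partial\Omega(t),\\[1mm]
\Omega(0)=\Omega_0 .
\end{array}\right.
\end{equation}
The unknowns are the tumor region $\Omega(t)\subset\R^3$, the nutrient concentration $\sigma$ and the pressure $p$. The boundary has outer normal $\mathbf n$, normal velocity $V$ and mean curvature $\kappa$, which equals $1/R$ on a sphere of radius $R$. The positive constants $\bar\sigma$, $\bar p$, $\tilde\sigma$, $\mu$, $\gamma$ are the nutrient supply, the outer pressure, the apoptosis level, the proliferation rate and the cell-to-cell adhesiveness.

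In the companion model with surface tension the curvature enters through the pressure. That model has at most one radial stationary solution \cite{FR}, whose stability was determined by Friedman and Hu \cite{FH} and by Cui and Escher \cite{CE}. For \eqref{model}, Wu \cite{Wu} found two radial stationary solutions when
\[
0<\theta:=\frac{\tilde\sigma}{\bar\sigma}<\theta_*(\gamma):=\max_{r>0}\;3\Big(1-\frac\gamma r\Big)\frac{r\coth r-1}{r^2}.
\]
Note that $\theta_*(\gamma)<1$. Their stability under non-radial perturbations was settled by Wu and Zhou \cite{WZ}. They show that the linearization generates an analytic semigroup, by the localization and Fourier multiplier technique of Escher and Simonett \cite{ES}. They then apply continuous maximal regularity, the abstract existence and instability theorems of \cite{Lu}, and the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}. The only other route we know is the center manifold argument indicated in \cite[Remark 5.2]{WZ}, which starts from the same generation theorem. Our aim is a proof that needs none of these tools.

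To state the results, fix $\alpha\in(0,1)$ and let $h^{m+\alpha}$ be the closure of the smooth functions in $C^{m+\alpha}$. Put
\[
X_0=h^{3+\alpha}(\Sp),\qquad X_1=h^{4+\alpha}(\Sp),\qquad \Oo_\delta=\{\rho\in X_1:\|\rho\|_1<\delta\},
\]
where $\|\cdot\|_j$ is the norm of $X_j$. Let $(\sigma_s,p_s)$ be a radial stationary solution of radius $R$, extended to $\R^3$ by the formulas \eqref{radial} below. Let $\Omega_\rho$ be the domain bounded by $\{(R+\rho(\omega))\omega:\omega\in\Sp\}$. A \emph{classical solution} on $[0,T]$ is a triple $(\sigma,p,\rho)$ with
\[
\rho\in C([0,T],\Oo_\delta)\cap C^1([0,T],X_0),\quad \sigma(t)\in h^{2+\alpha}(\Omega_{\rho(t)}),\quad p(t)\in h^{4+\alpha}(\Omega_{\rho(t)}),
\]
which satisfies \eqref{model} pointwise with $\Omega(t)=\Omega_{\rho(t)}$ and $\Omega_0=\Omega_{\rho_0}$. Translation by a small $\xi\in\R^3$ gives the stationary solution $\sigma_s^{[\xi]}=\sigma_s(\cdot-\xi)$, $p_s^{[\xi]}=p_s(\cdot-\xi)$,
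\begin{equation}\label{transl}
\rho^{[\xi]}=\xi\cdot\omega+q(\xi),\qquad q(\xi)(\omega)=\sqrt{R^2-|\xi|^2+(\xi\cdot\omega)^2}-R .
\end{equation}
We call $(\sigma_s,p_s)$ \emph{unstable} if, for some $\epsilon_0>0$, there are classical solutions with $\|\rho_0\|_1$ arbitrarily small and $\|\rho(T)\|_1\ge\epsilon_0$ at some time $T$.

\begin{theorem}\label{thm1}
Let $\delta>0$ be small enough. For every $\rho_0\in\Oo_\delta$, problem \eqref{model} has a classical solution on some interval $[0,T]$ with $T>0$. On any interval it has at most one.
\end{theorem}

\begin{theorem}\label{thm2}
Let $0<\theta<\theta_*(\gamma)$. Then \eqref{model} has exactly two radial stationary solutions, with radii $R_{s1}<R_{s2}$. There is a number $\gamma_*>0$, depending only on $\theta$, with the following properties.

\smallskip
\noindent{\rm (i)} Let $R=R_{s2}$. If $\gamma>\gamma_*$, there are $\epsilon\in(0,\delta)$ and $M,\varpi>0$ such that for $\|\rho_0\|_1<\epsilon$ problem \eqref{model} has a unique global classical solution, and for some $\xi\in\R^3$ and all $t\ge0$,
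\[
\|\sigma(t)-\sigma_s^{[\xi]}\|_{h^{2+\alpha}(\Omega_{\rho(t)})}+\|p(t)-p_s^{[\xi]}\|_{h^{4+\alpha}(\Omega_{\rho(t)})}+\|\rho(t)-\rho^{[\xi]}\|_1\le Me^{-\varpi t}\|\rho_0\|_1 .
\]
If $\gamma<\gamma_*$, the stationary solution is unstable.

\smallskip
\noindent{\rm (ii)} The stationary solution with $R=R_{s1}$ is always unstable.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{WZ}, with one refinement. The threshold in \cite{WZ} is a supremum over all modes, and it involves $R_{s2}$, which itself varies with $\gamma$. Ours is independent of $\gamma$ and separates the same two sets of parameters (Remark \ref{rem}).

The proof rests on two observations. First, the linearized operator differs from a multiple of the Dirichlet-to-Neumann operator $N$ of the ball by a term so weak that Parseval's identity and the Sobolev embedding control it. Second, harmonic extension turns $\partial_t+N$ into $\partial_t+x\cdot\nabla$, which can be inverted and estimated by hand. The resulting estimate is uniform in the time interval. It therefore serves for local existence on $[0,1]$, for stability on $[0,\infty)$ and for instability on $[-T,0]$.

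The individual devices have precedents. The dilation formula for $e^{-tN}$ is in Lax's book \cite{Lax}. Measuring H\"older norms by the growth of derivatives of the harmonic extension goes back to Hardy and Littlewood, see \cite[Ch.~V]{St}. Lemma \ref{key} is a concrete form of the maximal regularity argument of Da Prato and Grisvard \cite{DG}. The Poisson kernel of the disk was used for H\"older estimates in the Peskin problem in \cite{MRS}. Treating the final translation as an unknown in an exponentially weighted space follows Sattinger \cite{Sa}, and the growing solutions are built in the Lyapunov--Perron manner. The eigenvalue formula \eqref{Lambda} is due to \cite{WZ}, and inequalities for Bessel quotients like those of Section 4 are familiar in this subject, see \cite{FF,FH}. We quote no result from these works. Beyond calculus in H\"older spaces and Banach's fixed point theorem, we use only the textbook facts (F1)--(F3) below.

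Section 2 reduces \eqref{model} to an equation for $\rho$ and linearizes it. Section 3 contains the linear estimate and the proof of Theorem \ref{thm1}. Section 4 finds the signs of the eigenvalues, and Section 5 proves Theorem \ref{thm2}.

\section{Transformation and reduction}

In this section we eliminate $\sigma$ and $p$ and compute the linearization of the remaining equation. Let $\B$ be the unit ball, $\mathcal Y_k$ the space of spherical harmonics of degree $k$, and $\mathcal P_n=\mathcal Y_0\oplus\dots\oplus\mathcal Y_n$. Let $\Pi$ be the $L^2$-projection onto $\mathcal Y_1=\{\xi\cdot\omega:\xi\in\R^3\}$. We use the following standard facts.

\begin{itemize}
\item[(F1)] For $m\ge0$ and $c\in\{0,1\}$, the map $u\mapsto(\Delta u-cu,u|_{\Sp})$ is an isomorphism from $h^{m+2+\alpha}(\B)$ onto $h^{m+\alpha}(\B)\times h^{m+2+\alpha}(\Sp)$. (This is Schauder theory \cite[Ch.~6]{GT}. It passes to little H\"older spaces because smooth data have smooth solutions.) In particular the harmonic extension $E$ is bounded from $X_j$ to $h^{3+j+\alpha}(\B)$.
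\item[(F2)] If $U$ is harmonic in a ball of center $x$ and radius $\ell$, then $|\nabla^2U(x)|\le C\ell^{-2}\sup|U|$. Also, $\|U\|_{C^{4+\alpha}}\le C([\nabla^4U]_\alpha+\sup|U|)$ for all $U\in C^{4+\alpha}(\overline\B)$, where $[\cdot]_\alpha$ is the H\"older seminorm. See \cite[Theorem 2.10, Lemma 6.35]{GT}.
\item[(F3)] If $\eta=\sum\eta_k$ with $\eta_k\in\mathcal Y_k$, then $\|\eta\|_{H^m(\Sp)}^2$ is comparable to $\sum(1+k)^{2m}\|\eta_k\|_{L^2}^2$. We have $C^4(\Sp)\subset H^4(\Sp)$ and $H^5(\Sp)\subset X_0$, and $\bigcup_n\mathcal P_n$ is dense in $X_0$ and $X_1$. Since $X_1\subset C^4(\Sp)$ is compact, $\|\eta\|_{C^4}\le\varepsilon\|\eta\|_1+C_\varepsilon\|\eta\|_{L^2}$ for every $\varepsilon>0$.
\end{itemize}

We begin with the radial solutions. For $k\ge0$ let
\[
\varphi_k(r)=\sum_{n\ge0}\frac{r^{2n}}{2^n\,n!\,(2k+2n+1)!!},\qquad Q_k(r)=\frac{r\varphi_k'(r)}{\varphi_k(r)} .
\]
Thus $\varphi_0=\sinh r/r$, $Q_0=r\coth r-1$, $Q_k(0)=0$, and $Q_k>0$ for $r>0$. (In Bessel notation, $Q_k=rI_{k+3/2}/I_{k+1/2}$.) Termwise differentiation gives $\varphi_k'=r\varphi_{k+1}$ and $\varphi_k''+\frac{2k+2}r\varphi_k'=\varphi_k$. Hence $r^k\varphi_k(r)Y(\omega)$ solves $\Delta u=u$ for $Y\in\mathcal Y_k$, and
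\begin{equation}\label{Q}
Q_k\,(2k+3+Q_{k+1})=r^2,\qquad rQ_k'+(2k+1)Q_k+Q_k^2=r^2 .
\end{equation}
On the ball of radius $R$, the elliptic part of \eqref{model} is solved by
\begin{equation}\label{radial}
\sigma_s(r)=\bar\sigma\Big(1-\frac\gamma R\Big)\frac{\varphi_0(r)}{\varphi_0(R)},\qquad
p_s(r)=\bar p-\mu\big(\sigma_s(r)-\sigma_s(R)\big)+\frac{\mu\tilde\sigma}6(r^2-R^2).
\end{equation}
The ball is stationary exactly when $p_s'(R)=0$, that is, when $\sigma_s'(R)=\tilde\sigma R/3$. By \eqref{Q}, $\sigma_s'(R)=\sigma_s(R)R/(3+Q_1(R))$. So the condition is $\sigma_s(R)=\tilde\sigma(1+Q_1(R)/3)$, or
\begin{equation}\label{G}
\gamma=G(R),\qquad\text{where}\quad G(r):=r\Big(1-\theta-\frac\theta3Q_1(r)\Big).
\end{equation}
Fix a positive root $R$ of \eqref{G}. Using the equation for $p_s$, we obtain
\begin{equation}\label{derivs}
\sigma_s'(R)=\frac{\tilde\sigma R}3,\qquad p_s'(R)=0,\qquad p_s''(R)=-\mu(\sigma_s(R)-\tilde\sigma)=-\frac{\mu\tilde\sigma}3Q_1(R).
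\end{equation}

For small $\rho\in X_1$ we use the Hanzawa-type transformation $\Theta_\rho(x)=(R+E\rho(x))x$. It preserves rays and is close to $x\mapsto Rx$ in $h^{4+\alpha}(\B)$, so it is a diffeomorphism of $\overline\B$ onto $\overline{\Omega_\rho}$. Composition with $\Theta_\rho$ identifies $h^{m+\alpha}(\Omega_\rho)$ with $h^{m+\alpha}(\B)$ for $m\le4$, with norms equivalent uniformly in $\rho$. At the boundary point $\Theta_\rho(\omega)$, the vector
\[
\nu(\rho)=\omega-\frac{\nabla_\omega\rho}{R+\rho}
\]
is an outer normal with $\nu(\rho)\cdot\omega=1$. The condition $V=-\partial_{\mathbf n}p$ therefore reads $\partial_t\rho=-\nu(\rho)\cdot(\nabla p)\circ\Theta_\rho$. The mean curvature $\kappa(\rho)$ at that point is a smooth function of $\omega$ and the derivatives of $\rho$ up to order two. So $\kappa$ is a smooth map from a neighborhood of $0$ in $X_1$ to $h^{2+\alpha}(\Sp)$. Its derivative at $0$ is the classical $\kappa'(0)\eta=-R^{-2}(\eta+\frac12\Delta_\omega\eta)$.

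\begin{lemma}\label{ell}
There is $\delta_0>0$ such that for $\rho\in\Oo_{\delta_0}$ and $g\in D:=h^{2+\alpha}(\Sp)\times h^{4+\alpha}(\Sp)$ the problem
\begin{equation}\label{uv}
\Delta u=u,\quad\Delta v=-\mu u\quad\text{in }\Omega_\rho,\qquad (u,v)\circ\Theta_\rho=g\quad\text{on }\Sp
\end{equation}
has a unique solution in $h^{2+\alpha}(\Omega_\rho)\times h^{4+\alpha}(\Omega_\rho)$. Its norm is at most $C\|g\|_D$, with $C$ independent of $\rho$. The formula $\mathcal B(\rho)g=\nu(\rho)\cdot(\nabla v)\circ\Theta_\rho|_{\Sp}$ defines a smooth map $\mathcal B:\Oo_{\delta_0}\to L(D,X_0)$.
\end{lemma}

\begin{proof}
Under $\Theta_\rho$ the gradient becomes $\nabla_\rho=(\Theta_\rho')^{-\top}\nabla$, whose coefficients depend smoothly on $\rho$ in the Banach algebra $h^{3+\alpha}(\B)$. Put $\Delta_\rho=\nabla_\rho\cdot\nabla_\rho$. Then the operator
\[
(u,v)\mapsto\big(\Delta_\rho u-u,\ \Delta_\rho v+\mu u,\ (u,v)|_{\Sp}\big)
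\]
from $h^{2+\alpha}(\B)\times h^{4+\alpha}(\B)$ to $h^\alpha(\B)\times h^{2+\alpha}(\B)\times D$ depends smoothly on $\rho$. At $\rho=0$ it is triangular, and it is invertible by (F1) after rescaling, since $c=R^2$ is covered by the same Schauder theorem as $c=1$. For small $\rho$ it therefore has a uniformly bounded inverse that depends smoothly on $\rho$.
\end{proof}

It is convenient to subtract a stationary solution before solving. A pair $(\sigma,p)$ solves the elliptic part of \eqref{model} in $\Omega_\rho$ if and only if $(\sigma-\sigma_s^{[\xi]},\,p-p_s^{[\xi]})$ solves \eqref{uv} with the data
\begin{equation}\label{g}
g(\rho,\xi)=\Big(\bar\sigma\big(1-\gamma\kappa(\rho)\big)-\sigma_s^{[\xi]}\circ\Theta_\rho,\ \ \bar p-p_s^{[\xi]}\circ\Theta_\rho\Big)\Big|_{\Sp}.
\end{equation}
The map $g$ is smooth near $(0,0)$ with values in $D$, and $g(\rho^{[\xi]},\xi)=0$. Taking $\xi=0$, we see that $\rho$ determines $(\sigma,p)$ and that \eqref{model} is equivalent to
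\begin{equation}\label{red}
\partial_t\rho+\Psi(\rho)=0,\quad\rho(0)=\rho_0,\qquad\text{where}\quad\Psi(\rho)=p_s'(R+\rho)+\mathcal B(\rho)g(\rho,0).
\end{equation}
The map $\Psi:\Oo_{\delta_0}\to X_0$ is smooth, and $\Psi(\rho^{[\xi]})=0$ for small $\xi$ by translation invariance. Let $A=\Psi'(0)\in L(X_1,X_0)$.

\begin{lemma}\label{lin}
For $Y\in\mathcal Y_k$ we have $AY=\Lambda_kY$, where
\begin{equation}\label{Lambda}
\Lambda_k=\frac{\mu\bar\sigma\gamma}{2R^3}(k-1)(k+2)\,Q_k(R)+\frac{\mu\tilde\sigma}3\big(Q_k(R)-Q_1(R)\big).
\end{equation}
In particular $\Lambda_1=0$. With $a=\mu\bar\sigma\gamma/(4R)>0$ and some constant $a_0$,
\begin{equation}\label{asym}
\Lambda_k=ak+a_0+O(1/k)\qquad\text{as }k\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $g(0,0)=0$, the derivative of $\mathcal B$ does not contribute, and
\[
AY=p_s''(R)Y+\mathcal B(0)\,\partial_\rho g(0,0)Y.
\]
By \eqref{derivs} and the formula for $\kappa'(0)$, we have $\partial_\rho g(0,0)Y=(-m_kY,0)$ with $m_k=\frac{\bar\sigma\gamma}{2R^2}(k-1)(k+2)+\frac{\tilde\sigma R}3$. The solution of \eqref{uv} for these data and $\rho=0$ is
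\[
u=-m_k\frac{r^k\varphi_k(r)}{R^k\varphi_k(R)}\,Y,\qquad v=\mu m_k\frac{r^k}{R^k}\Big(\frac{\varphi_k(r)}{\varphi_k(R)}-1\Big)Y .
\]
Hence $\partial_rv=\mu m_kR^{-1}Q_k(R)Y$ at $r=R$, which gives \eqref{Lambda}. The first identity in \eqref{Q} shows that $0<Q_k(R)<R^2/(2k+3)$, and then that $Q_k(R)=R^2/(2k+3)+O(k^{-3})$. This gives \eqref{asym}.
\end{proof}

Finally put $F(\rho)=A\rho-\Psi(\rho)$, so that \eqref{red} reads $\partial_t\rho+A\rho=F(\rho)$. We have $F(0)=0$ and $F'(0)=0$. After decreasing $\delta_0$, we may assume that $F'$ is Lipschitz on $\Oo_{\delta_0}$. In particular,
\begin{equation}\label{F}
\|F(\rho)-F(\tilde\rho)\|_0\le C(\|\rho\|_1+\|\tilde\rho\|_1)\|\rho-\tilde\rho\|_1\qquad\text{on }\Oo_{\delta_0}.
\end{equation}

\section{Local well-posedness}

In this section we prove the linear estimate used in all later arguments and deduce Theorem \ref{thm1}. Define $N$ on each $\mathcal P_n$ by $NY=kY$ for $Y\in\mathcal Y_k$. We first work with finite sums of spherical harmonics, so that no question of regularity arises.

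\begin{lemma}\label{key}
Let $J=[t_0,t_1]$, $w\in C^1(J,\mathcal P_n)$ and $f=\partial_tw+aNw$. Then
\[
\sup_J\|w\|_1\le C\Big(\|w(t_0)\|_1+\sup_J\|f\|_0+\sup_J\|w\|_{C^0}\Big),
\]
where $C$ is independent of $n$, $J$ and $w$.
\end{lemma}

\begin{proof}
Let $W=Ew$ and $L=\sup_J\|f\|_0$. For $Y\in\mathcal Y_k$, the polynomial $EY$ is homogeneous of degree $k$, so $EN=(x\cdot\nabla)E$. Thus $\partial_tW+a\,x\cdot\nabla W=Ef$ in $\overline\B$. Integration along characteristics gives
\begin{equation}\label{char}
W(t,x)=W(t_0,e^{-a(t-t_0)}x)+U(t,x),\qquad U(t,x)=\int_0^{t-t_0}Ef(t-s,e^{-as}x)\,ds .
\end{equation}
By (F1), $[\nabla^3Ef(t)]_\alpha\le CL$. Apply (F2) to $\nabla^3Ef(t,\cdot)-\nabla^3Ef(t,x)$ on the ball of center $x$ and radius $1-|x|$. This gives $|\nabla^5Ef(t,x)|\le CL(1-|x|)^{\alpha-2}$. Now differentiate $U$ five times and substitute $\tau=e^{-as}$. Since $2(1-\tau|x|)\ge(1-|x|)+(1-\tau)$, we get
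\[
|\nabla^5U(t,x)|\le\frac{CL}a\int_0^1\tau^4(1-\tau|x|)^{\alpha-2}\,d\tau\le CL\,(1-|x|)^{\alpha-1}.
\]
Given $x,y\in\overline\B$, put $\ell=|x-y|/2$ and integrate this bound along the polygon with vertices $x$, $(1-\ell)x$, $(1-\ell)y$, $y$. The two radial segments contribute at most $CL\int_0^\ell s^{\alpha-1}ds$ each. The middle one contributes at most $CL\cdot2\ell\cdot\ell^{\alpha-1}$. Hence $[\nabla^4U(t)]_\alpha\le CL$, and \eqref{char} gives
\[
[\nabla^4W(t)]_\alpha\le[\nabla^4W(t_0)]_\alpha+CL\le C(\|w(t_0)\|_1+L).
\]
By the maximum principle, $\sup|W(t)|=\|w(t)\|_{C^0}$. The second inequality of (F2) and restriction to $\Sp$ complete the proof.
\end{proof}

For a function $u$ on an interval $J$, write $|u|_{j,\beta}=\sup_{t\in J}e^{\beta t}\|u(t)\|_j$.

\begin{proposition}\label{maxreg}
Let $\beta<\Lambda_k$ for all $k\ne1$, and let $J=[t_0,t_1]$ or $J=[t_0,\infty)$. Let $f\in C(J,X_0)$ and $\eta\in X_1$. If $\beta\ge0$, assume also that $\Pi f=0$ and $\Pi\eta=0$. Then the problem
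\begin{equation}\label{linear}
\partial_tu+Au=f,\qquad u(t_0)=\eta
\end{equation}
has a unique solution $u=S(f,\eta)$ in $C(J,X_1)\cap C^1(J,X_0)$, and
\begin{equation}\label{est}
|u|_{1,\beta}\le C\big(e^{\beta t_0}\|\eta\|_1+|f|_{0,\beta}\big),\qquad\text{with $C$ independent of $J$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lin} and density, each spherical harmonic coefficient of a solution satisfies a scalar linear ODE. This proves uniqueness. It is then enough to treat compact $J$.

Suppose first that $\eta$ and $f$ take values in $\mathcal P_n$. Then \eqref{linear} is a finite system of ODEs and has a solution $u\in C^1(J,\mathcal P_n)$, with $\Pi u=0$ if $\beta\ge0$. The function $w=e^{\beta t}u$ solves $\partial_tw+(A-\beta)w=e^{\beta t}f$. Let $L$ denote the bracket on the right of \eqref{est}. Since $\Lambda_k\to\infty$, there is $c>0$ such that $\Lambda_k-\beta\ge c$ for all degrees $k$ that can occur in $w$. Therefore
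\[
\frac12\frac d{dt}\|w\|_{L^2}^2\le-c\|w\|_{L^2}^2+CL\|w\|_{L^2},\qquad\text{and so}\qquad\sup_J\|w\|_{L^2}\le CL .
\]
By \eqref{asym}, the operator $A-aN-a_0$ multiplies $\mathcal Y_k$ by a number of size $O(1/(1+k))$. Thus (F3) gives
\[
\|(A-aN-a_0)w\|_0\le C\|(A-aN-a_0)w\|_{H^5}\le C\|w\|_{H^4}\le C\|w\|_{C^4}.
\]
It follows that $\|\partial_tw+aNw\|_0\le L+C\|w\|_{C^4}$. Lemma \ref{key} and (F3) now yield
\[
\sup_J\|w\|_1\le CL+C\sup_J\|w\|_{C^4}\le CL+\tfrac12\sup_J\|w\|_1+C\sup_J\|w\|_{L^2}.
\]
This proves \eqref{est}, with a constant that is also independent of $n$.

For general data, choose $\eta_n\in\mathcal P_n$ and piecewise linear $f_n\in C(J,\mathcal P_n)$ with $\eta_n\to\eta$ in $X_1$ and $f_n\to f$ in $C(J,X_0)$. If $\beta\ge0$, apply $I-\Pi$ to them. By \eqref{est} the solutions $u_n$ converge in $C(J,X_1)$, and then $\partial_tu_n=f_n-Au_n$ converges in $C(J,X_0)$. The limit satisfies \eqref{linear} and \eqref{est}.
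\end{proof}

We use the contraction principle in the following familiar form.

\begin{lemma}\label{fix}
Let $\Nn$ map the ball $\|z\|\le r_0$ of a Banach space $Z$ into $Z$, with $\Nn(0)=0$ and
\begin{equation}\label{quad}
\|\Nn(z)-\Nn(\tilde z)\|\le K(\|z\|+\|\tilde z\|)\|z-\tilde z\| .
\end{equation}
If $\|z_0\|\le\min\{r_0/2,\,1/(8K)\}$, then $z=z_0+\Nn(z)$ has a solution with $\|z\|\le2\|z_0\|$ and $\|z-z_0\|\le4K\|z_0\|^2$.
\end{lemma}

\begin{proof}
On the ball $\|z\|\le2\|z_0\|$, the map $\Nn$ has Lipschitz constant at most $1/2$ and satisfies $\|\Nn(z)\|\le4K\|z_0\|^2\le\|z_0\|/2$. So $z_0+\Nn$ is a contraction of this ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\beta<\min_k\Lambda_k$. Since $\Lambda_1=0$, we have $\beta<0$. On $J=[0,1]$, problem \eqref{red} is equivalent to
\[
\rho=S(0,\rho_0)+S(F(\rho),0).
\]
By \eqref{F} and \eqref{est}, Lemma \ref{fix} applies in $C(J,X_1)$ when $\delta$ is small. It gives a solution with values in $\Oo_{\delta_0}$, which by continuity stays in $\Oo_\delta$ on some interval $[0,T]$.

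Let $\rho,\tilde\rho$ be two solutions on any interval $[0,T]$, with values in $\Oo_\delta$ and the same initial value. Then \eqref{est} and \eqref{F} give $|\rho-\tilde\rho|_{1,\beta}\le C\delta|\rho-\tilde\rho|_{1,\beta}$, with $C$ independent of $T$ and $\delta$. So $\rho=\tilde\rho$ once $C\delta<1$.
\end{proof}

\section{Spectrum analysis}

In this section we count the roots of \eqref{G} and find the signs of the $\Lambda_k$. The only tool is the following observation.

\begin{itemize}
\item[$(*)$] \emph{Let $y,c,f$ be smooth on $[0,\infty)$, with $c>0$ and $ry'+cy=f$. If $f>0$ on $(0,\infty)$, then $y>0$ on $(0,\infty)$.}
\end{itemize}
Indeed, $y(0)=f(0)/c(0)\ge0$. If $y(r_1)\le0$ for some $r_1>0$, then the minimum of $y$ over $[0,r_1]$ is attained at some $r>0$. There $y\le0$ and $y'\le0$, which contradicts $f(r)>0$.

For $k\ne1$ define
\[
b_k(r)=\frac{2r^3\,(Q_1-Q_k)}{3(k-1)(k+2)\,Q_k}.
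\]
Since $\gamma=G(R)$, formula \eqref{Lambda} becomes
\begin{equation}\label{Lb}
\Lambda_k=\frac{\mu\bar\sigma Q_k(R)}{2R^3}(k-1)(k+2)\big(G(R)-\theta b_k(R)\big),\qquad k\neq1 .
\end{equation}

\begin{lemma}\label{mono}
On $(0,\infty)$ the functions $Q_k$, $Q_j-Q_k$ $(j<k)$ and $b_k$ $(k\ne1)$ are positive and strictly increasing. Moreover $b_0>b_2>b_3>\cdots$.
\end{lemma}

\begin{proof}
By \eqref{Q}, the function $d_k=k+Q_k$ satisfies
\begin{equation}\label{ric}
rd_k'+d_k+d_k^2=r^2+k(k+1).
\end{equation}
Differentiation gives $rd_k''+(2+2d_k)d_k'=2r$, so $Q_k'=d_k'>0$ by $(*)$. For $j\ne k$ let
\[
e_{jk}=\frac{d_k-d_j}{k(k+1)-j(j+1)} .
\]
Subtracting two copies of \eqref{ric}, we find $re_{jk}'+(1+d_j+d_k)e_{jk}=1$. Hence $e_{jk}>0$ by $(*)$. For $k<l$, both different from $j$, the same equation gives
\begin{align*}
r(-e_{jk}')'+(2+d_j+d_k)(-e_{jk}')&=(d_j'+d_k')\,e_{jk},\\
r(e_{jk}-e_{jl})'+(1+d_j+d_k)(e_{jk}-e_{jl})&=(d_l-d_k)\,e_{jl}.
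\end{align*}
Both right-hand sides are positive, so $e_{jk}'<0$ and $e_{jk}>e_{jl}$ by $(*)$. The first inequality says that $(Q_j-Q_k)'>0$ for $j<k$. As $Q_j-Q_k$ vanishes at $0$, it is also positive.

Finally, $r^2/Q_k=2k+3+Q_{k+1}=k+2+d_{k+1}$. This gives two expressions for $b_k$:
\[
b_k=\frac{2r}3\cdot\frac{Q_1-Q_k}{(k-1)(k+2)}\,(2k+3+Q_{k+1})=\frac{2rQ_1}3\cdot\frac{1+(k+4)\,e_{2,k+1}}{k+2}.
\]
The first is a product of positive increasing functions of $r$, also for $k=0$. The second is strictly decreasing in $k$.
\end{proof}

\begin{proposition}\label{signs}
Let $0<\theta<1$. There are numbers $0<\gamma_*<\hat\gamma$, depending only on $\theta$, with the following properties. The inequality $\theta<\theta_*(\gamma)$ holds if and only if $\gamma<\hat\gamma$. In that case \eqref{G} has exactly two positive roots $R_{s1}<R_{s2}$, and:

\smallskip
\noindent{\rm (i)} For $R=R_{s1}$ we have $\Lambda_0<0$.

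\smallskip
\noindent{\rm (ii)} For $R=R_{s2}$ we have $\Lambda_0>0$, and $\Lambda_2$ has the sign of $\gamma-\gamma_*$. If $\gamma\ge\gamma_*$, then $\Lambda_k>0$ for all $k\ge3$.
\end{proposition}

\begin{proof}
The identities \eqref{Q} give $rQ_1'=(3+Q_1)(Q_0-Q_1)=3b_0/r$. Hence
\begin{equation}\label{Gp}
G'=1-\theta-\frac\theta3\big[Q_1+(3+Q_1)(Q_0-Q_1)\big],\qquad rG'=G-\theta b_0 .
\end{equation}
By Lemma \ref{mono}, $G$ is strictly concave. Also $G(0)=0$ and $G'(0)=1-\theta>0$, and $G\to-\infty$ because $Q_1=r^2/Q_0-3\to\infty$. So $G$ increases to a maximum $\hat\gamma=G(\hat R)>0$ and then decreases, vanishing at one point $R_0>\hat R$.

Since $Q_0/r^2=1/(3+Q_1)$, the inequality $\theta<\theta_*(\gamma)$ says that $\gamma<G(r)$ for some $r$, that is, $\gamma<\hat\gamma$. In that case \eqref{G} has exactly two roots, and $R_{s1}<\hat R<R_{s2}<R_0$. By \eqref{Lb} and \eqref{Gp}, $\Lambda_0=-\mu\bar\sigma R^{-2}Q_0(R)G'(R)$. This gives both statements on $\Lambda_0$.

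On $[\hat R,R_0]$ the function $G-\theta b_2$ is strictly decreasing. It equals $\theta(b_0-b_2)>0$ at $\hat R$, and it is negative at $R_0$. Let $R_*$ be its zero in this interval and put
\[
\gamma_*=G(R_*)\in(0,\hat\gamma).
\]
Both $G$ and $G-\theta b_2$ decrease on $[\hat R,R_0]$. So $G(R_{s2})-\theta b_2(R_{s2})$ has the sign of $R_*-R_{s2}$, which is the sign of $\gamma-\gamma_*$. The remaining claims follow from \eqref{Lb} and the inequalities $b_k<b_2$ for $k\ge3$.
\end{proof}

\begin{remark}\label{rem}
In \cite[(4.25)--(4.27)]{WZ}, $\Lambda_k$ is written as a positive multiple of $\gamma-\gamma_k$, where $\gamma_k$ depends on $R$, and the threshold is $\sup_{k\ge2}\gamma_k$. This supremum is attained. So $\gamma$ lies above it exactly when $\Lambda_k>0$ for all $k\ge2$, and below it exactly when $\Lambda_k<0$ for some $k\ge2$. For $R=R_{s2}$, Proposition \ref{signs} shows that these two cases are $\gamma>\gamma_*$ and $\gamma<\gamma_*$. Since $0<\gamma_*<\hat\gamma$, both occur for every $\theta\in(0,1)$.
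\end{remark}

\section{Asymptotic stability}

In this section we pass from the signs of the eigenvalues to the nonlinear problem, by two more applications of Lemma \ref{fix}. We keep $\delta$ as in Theorem \ref{thm1}.

\begin{theorem}\label{nonlin}
{\rm (i)} Suppose that $0<\varpi<\Lambda_k$ for all $k\ne1$. If $\|\rho_0\|_1$ is small enough, then \eqref{red} has a global solution with values in $\Oo_\delta$, and there is $\xi\in\R^3$ such that
\begin{equation}\label{decay}
|\xi|+\sup_{t\ge0}e^{\varpi t}\|\rho(t)-\rho^{[\xi]}\|_1\le C\|\rho_0\|_1 .
\end{equation}

\noindent{\rm (ii)} If $\Lambda_k<0$ for some $k$, then the stationary solution is unstable.
\end{theorem}

\begin{proof}
(i) Let $J=[0,\infty)$. Let $Z$ be the Banach space of pairs $z=(\xi,w)\in\R^3\times C(J,X_1)$ with $\|z\|=|\xi|+|w|_{1,\varpi}<\infty$. We look for $\rho$ in the form $\rho^{[\xi]}+w$. By \eqref{transl} and $\Psi(\rho^{[\xi]})=0$, problem \eqref{red} becomes
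\begin{equation}\label{w}
\partial_tw+Aw=\Phi(z):=F(\rho^{[\xi]}+w)-F(\rho^{[\xi]}),\qquad \xi\cdot\omega+w(0)=\rho_0-q(\xi).
\end{equation}
Let $\eta\in X_1$ and $f\in C(J,X_0)$ with $|f|_{0,\varpi}<\infty$. Since $A\Pi=0$, the linear problem $\partial_tw+Aw=f$, $\xi\cdot\omega+w(0)=\eta$ is solved by
\[
\xi\cdot\omega=\Pi\eta+\int_0^\infty\Pi f(s)\,ds,\qquad w(t)=S(f-\Pi f,\eta-\Pi\eta)(t)-\int_t^\infty\Pi f(s)\,ds .
\]
Write $(\xi,w)=\mathcal T(f,\eta)$. Proposition \ref{maxreg} with $\beta=\varpi$ gives $\|\mathcal T(f,\eta)\|\le C(|f|_{0,\varpi}+\|\eta\|_1)$. It remains to solve
\[
z=\mathcal T(0,\rho_0)+\Nn(z),\qquad \Nn(z)=\mathcal T(\Phi(z),-q(\xi)).
\]
Near $0$, the map $q$ is smooth with values in $X_1$, and $q(0)=0$, $q'(0)=0$. So
\[
\|q(\xi)-q(\tilde\xi)\|_1\le C(|\xi|+|\tilde\xi|)|\xi-\tilde\xi|.
\]
Next, $\Phi(z)=\int_0^1F'(\rho^{[\xi]}+sw)w\,ds$, where $F'$ is Lipschitz and $F'(0)=0$. Hence, for small $z$ and $\tilde z$,
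\[
\|\Phi(z)(t)-\Phi(\tilde z)(t)\|_0\le C\|z-\tilde z\|\,\|w(t)\|_1+C\|\tilde z\|\,\|w(t)-\tilde w(t)\|_1 .
\]
Multiplying by $e^{\varpi t}$, we see that $\Nn$ satisfies \eqref{quad}. Lemma \ref{fix} gives a solution of \eqref{w} with $\|z\|\le C\|\rho_0\|_1$, which is \eqref{decay}. In particular $\rho(t)\in\Oo_\delta$ for all $t\ge0$ if $\rho_0$ is small.

\smallskip
(ii) Let $\lambda=-\min_k\Lambda_k>0$, and choose a spherical harmonic $Y$ with $AY=-\lambda Y$ and $\|Y\|_1=1$. For $T>0$ let $J=[-T,0]$, and give $Z=C(J,X_1)$ the norm $|\cdot|_{1,-\lambda}$. Put
\[
z_0(t)=\varepsilon e^{\lambda t}Y,\qquad \Nn(\rho)=S(F(\rho),0),
\]
where $S$ has initial time $-T$. Since $\partial_tz_0+Az_0=0$, a fixed point of $z_0+\Nn$ solves $\partial_t\rho+\Psi(\rho)=0$. As $t\le0$ on $J$, the ball of radius $\delta/2$ in $Z$ consists of functions with values in $\Oo_\delta$. On this ball, Proposition \ref{maxreg} with $\beta=-2\lambda$ and \eqref{F} give
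\[
|\Nn(\rho)-\Nn(\tilde\rho)|_{1,-\lambda}\le|\Nn(\rho)-\Nn(\tilde\rho)|_{1,-2\lambda}\le K\big(|\rho|_{1,-\lambda}+|\tilde\rho|_{1,-\lambda}\big)|\rho-\tilde\rho|_{1,-\lambda},
\]
with $K$ independent of $T$. Fix $\varepsilon=\min\{\delta/4,1/(8K)\}$. For every $T$, Lemma \ref{fix} gives a solution with
\[
\|\rho(-T)\|_1\le2\varepsilon e^{-\lambda T},\qquad \|\rho(0)\|_1\ge\varepsilon-4K\varepsilon^2\ge\varepsilon/2 .
\]
Shifting time by $T$ and letting $T\to\infty$ proves instability, with $\epsilon_0=\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{signs} gives the two radii and the number $\gamma_*$. If $R=R_{s1}$, then $\Lambda_0<0$. If $R=R_{s2}$ and $\gamma<\gamma_*$, then $\Lambda_2<0$. In both cases Theorem \ref{nonlin}(ii) gives instability.

Let $R=R_{s2}$ and $\gamma>\gamma_*$. Then $\Lambda_k>0$ for all $k\ne1$, and $\Lambda_k\to\infty$, so Theorem \ref{nonlin}(i) applies for some $\varpi>0$. The global solution it provides is unique by Theorem \ref{thm1}. The pair $(\sigma(t)-\sigma_s^{[\xi]},\,p(t)-p_s^{[\xi]})$ solves \eqref{uv} in $\Omega_{\rho(t)}$ with the data $g(\rho(t),\xi)$. Since $g$ is smooth near $(0,0)$ and $g(\rho^{[\xi]},\xi)=0$, we have
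\[
\|g(\rho(t),\xi)\|_D\le C\|\rho(t)-\rho^{[\xi]}\|_1 .
\]
Lemma \ref{ell} and \eqref{decay} now give the estimate in Theorem \ref{thm2}(i).
\end{proof}

\end{document}
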